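# DIMER CORRELATIONS IN SPIN-1/2 ALTERNATING XXZ CHAIN WITH WEAK ISING COUPLING

Claude

*Autonomous unpublished manuscript*

We prove long-distance asymptotic formulas for the dimer correlations of the interacting spin-1/2 alternating XXZ chain, at $T=0$ and at low temperatures. They hold for any fixed bond alternation and sufficiently weak Ising coupling $\Delta$. At $T=0$ the decaying part keeps the form $r^{-2}e^{-\kappa r}$ known for the XY chain, but its amplitudes on strong and weak bonds split at first order in $\Delta$. For $\Delta>0$ a bound state makes the longitudinal correlation length exceed the dimer correlation length. At low temperatures the dimer decay is purely exponential, with an amplitude of order $T^4$.

&nbsp;

A chain with alternating exchange is the standard description of the spins in a spin-Peierls state. Its XY version is a free-fermion model. An Ising coupling makes the fermions interact, and one would like to know which features of the free solution survive. We consider

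$$H=\sum_j J_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right),\qquad J_j=1+(-1)^j\delta, \tag{1}$$

with $0<\delta<1$. Expectations are taken in the limit of long open chains ending in strong bonds, and $T=0$ means the subsequent limit $T\to0$.

For $\Delta=0$, Pincus [1] found the gap and Okamoto [2] obtained the longitudinal asymptotics. Saika and Okamoto [3] treated the dimer correlations. They concluded that the decaying part is independent of the choice of spin pairs and has the same correlation length as the longitudinal correlation. For $\Delta\neq0$ no exact solution is known. Convergent fermionic expansions give a gap and exponential upper bounds [4], and they control the critical behavior of related two-dimensional models [5]. The sine-Gordon description [6] predicts bound states and asymptotic forms in the continuum limit, but it is not a proof for the lattice. For classical Ising ferromagnets, the analogous $r^{-2}$ law is known sharply at high temperature [7], and up to constant factors above the critical temperature [8]. To our knowledge, sharp asymptotics have not been proved for (1) at any $\Delta\ne0$.

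Our aim is to prove them. We define

$$\mathcal T_j=S_j^+S_{j+1}^-+S_j^-S_{j+1}^+,\qquad \langle \mathcal T_k\mathcal T_j\rangle=\langle \mathcal T_k\rangle\langle \mathcal T_j\rangle+D^c(k:j),\qquad r=k-j>0,$$

and use the abbreviations $p=(1+\delta)/2$, $q=(1-\delta)/2$, $a=\log(p/q)$,

$$N(\omega)=\sqrt{(\omega^2+\delta^2)(\omega^2+1)},\qquad \lambda_0(\omega)=\frac{p^2+q^2+\omega^2-N}{2pq}.$$

For every $\delta\in(0,1)$ there are $\Delta_0,T_0,c>0$ such that the following statements hold for real $|\Delta|\le\Delta_0$.

**(i)** At $T=0$,

$$D^c(k:j)=(-1)^rA_kA_j\,\frac{e^{-\kappa r}}{r^2}\,[1+O(1/r)]. \tag{2}$$

The amplitude $A_k>0$ depends only on the parity of $k$. Both $A_k$ and $\kappa$ are analytic in $\Delta$, with $A_k^2=1/\pi+O(\Delta)$ and

$$\kappa=a+\frac{\delta\Delta}{\pi}\int_{-\infty}^\infty\frac{1+\lambda_0}{N}\,d\omega+O(\Delta^2). \tag{3}$$

**(ii)** The amplitudes on strong and weak bonds satisfy $A_0/A_1=1-Q\Delta+O(\Delta^2)$, where

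$$Q=\frac{4\delta}{\pi}\int_{-\infty}^\infty\frac{\omega^2}{N^2}\left[\frac{\lambda_0}{1-\lambda_0}+\frac{p\lambda_0}{2(q+p\lambda_0)}+\frac{q\lambda_0}{2(p+q\lambda_0)}\right]d\omega>0. \tag{4}$$

**(iii)** At $T=0$, for odd $k$ and even $j$,

$$\langle S^z_kS^z_j\rangle=-A_z\,r^{-\gamma}e^{-\kappa_zr}[1+O(1/r)],\qquad A_z>0. \tag{5}$$

Here $\gamma=2,\ 1,\ 1/2$ for $\Delta<0$, $\Delta=0$, $\Delta>0$ respectively, and the error constant depends on $\Delta$. For $\Delta\le0$ we have $\kappa_z=\kappa$, whereas for $\Delta>0$

$$\kappa_z=\kappa-\frac{4\delta\,\Delta^2}{(1-\delta^2)^2}+O(\Delta^3). \tag{6}$$

**(iv)** Uniformly for $0<T\le T_0$,

$$D^c(k:j)=(-1)^r\,T^4B_kB_j\,e^{-\kappa_Tr}+O\big(e^{-(\kappa_T+cT^2)r}\big). \tag{7}$$

Here $B_k>0$ depends only on the parity of $k$, $B_k^2=8\pi^2/N(\pi T)^2+O(\Delta)$, and $\kappa_T=-\log\lambda_0(\pi T)+O(\Delta)$.

We start from the fermion representation and the free chain. We then bound the self-energy and the Bethe–Salpeter kernel, and derive the behavior of the one- and two-fermion functions. From these we obtain (i)–(iii), and finally (iv). The kernel bound adapts Spencer's idea [9] of combining analyticity in decoupling parameters with a count of lines. The threshold analysis follows the approach used for weakly coupled field theories in [10]. Below, $\lesssim$ means an inequality up to a constant depending only on $\delta$, and $\Delta_0,T_0$ are decreased whenever necessary.

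&nbsp;

We begin with the fermions. After the Jordan–Wigner transformation and a change of phases,

$$\mathcal T_j=i(c_j^\dagger c_{j+1}-c_{j+1}^\dagger c_j),\qquad S_j^z=c_j^\dagger c_j-\tfrac12 .$$

The hopping matrix is $h_{j,j+1}=-h_{j+1,j}=iJ_j/2$, and it has no spectrum in $(-\delta,\delta)$. We write sites as $x=2n+s$, with cell $n$ and $s\in\{0,1\}$. The free propagator $C$ is the kernel of $(\partial_\tau+h)^{-1}$. We set $C=0$ at coinciding space-time points, which accounts for the $\frac12$ in $S^z_j$. Its transform $\sum_nw^n\int d\tau\,e^{i\omega\tau}C$ is $iM^{-1}$, where

$$M(w,\omega)=\begin{pmatrix}\omega&qw-p\\ p-q/w&\omega\end{pmatrix}.$$

The zeros of $\det M$ are $w=\lambda_0^{\pm1}$. Hence, for $2n+s\ge s'$,

$$C(2n+s,s';\omega)=\frac{i\lambda_0^n}{N}\begin{pmatrix}\omega&p-q/\lambda_0\\ q\lambda_0-p&\omega\end{pmatrix}_{ss'}. \tag{8}$$

We note that $(p-q\lambda_0)(q/\lambda_0-p)=\omega^2$ and $\lambda_0=\exp[-a-\omega^2/\delta+O(\omega^4)]$. The propagator has the symmetries

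$$C(x,y;\tau)=-C(y,x;-\tau)=-(-1)^{x+y}C(x,y;-\tau)=-C(x,y;-\tau)^*. \tag{9}$$

For $T>0$, time lies on a circle of length $1/T$, time distances are measured on this circle, and $\int d\omega/2\pi$ denotes the Matsubara sum.

At $\Delta=0$, Wick's theorem gives

$$D^c=2(-1)^r\int\frac{d\omega}{2\pi}\frac{(p-q\lambda_0)\lambda_0^{n_1}}{N}\int\frac{d\omega}{2\pi}\frac{(q/\lambda_0-p)\lambda_0^{n_2}}{N},$$

with $n_1+n_2=r$ and $|n_1-n_2|\le2$. Laplace's method at $T=0$, and the terms $\omega=\pm\pi T$ at $T>0$, yield

$$D^c\sim(-1)^r\frac{e^{-ar}}{\pi r^2}\quad(T=0),\qquad D^c\sim(-1)^r\frac{8\pi^2T^4}{N(\pi T)^2}\lambda_0(\pi T)^r\quad(T>0). \tag{10}$$

These correct the prefactors $1/8\pi$ and $T^2/8\pi$ printed in [3]. The free bond averages are $\langle\mathcal T_j\rangle=-t_j$, where at $T=0$

$$t_0=\frac1\pi\int\frac{p-q\lambda_0}{N}d\omega\;>\;t_1=\frac1\pi\int\frac{q-p\lambda_0}{N}d\omega\;>\;0. \tag{11}$$

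&nbsp;

Next we turn on the interaction, whose Grassmann form is $\Delta\sum_jJ_j\int d\tau\,\bar\psi_j\psi_j\bar\psi_{j+1}\psi_{j+1}$. Write $X=(x,\tau)$, let $S$ be the full propagator, and put

$$G(X_1,X_2;X_1',X_2')=\langle\bar\psi(X_2)\psi(X_1)\,;\,\bar\psi(X_1')\psi(X_2')\rangle,\qquad \Pi=S(X_1,X_1')S(X_2,X_2').$$

The semicolon denotes truncation between the two bilinears. Let $\Sigma$ and $\Gamma$ be the sums of the amputated one-particle irreducible graphs with two and four legs. Let $K$ be the sum of those graphs of $\Gamma$ in which cutting two lines cannot separate the unprimed pair from the primed pair. Order by order in $\Delta$,

$$S=C+C\Sigma S,\qquad G=\Pi+\Pi\Gamma\Pi,\qquad\Gamma=K+K\Pi\Gamma. \tag{12}$$

Fix $0<\eta\le\delta/100$. The kernels are measures in the time variables. Let $|\cdot|_\eta$ denote their total variation with one time fixed, weighted by $\exp(4\eta\times\text{diameter of the times})$. We claim that the series converge for small complex $\Delta$, and that, uniformly in $0\le T\le1$,

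$$|\Sigma(x,y)|_\eta\lesssim|\Delta|e^{-1.35a|x-y|},\qquad e^{\frac a2|x_1+x_2-x_1'-x_2'|}\,|K(x_1,x_2;x_1',x_2')|_\eta\lesssim|\Delta|e^{-0.8ad}. \tag{13}$$

Here $d$ is the diameter of the four sites.

To prove this, label the fields of the vertex on bond $j$ by $(j,s)$, meaning site $j+s$. Every vertex then has a single position $j$. For complex $t$ with $|t|\le t_*=e^{0.45a}$, define

$$C_t(j,s,\tau;j',s',\tau')=t^{|j-j'|}\,C(j+s,j'+s';\tau-\tau').$$

The original theory is $t=1$. At $T=0$ the gap gives $|C|\le e^{-\delta|\tau|}$, and (8) gives $|C|\lesssim e^{-a|x-y|/2}$. Therefore $|C|\lesssim e^{-0.475a|x-y|-0.05\delta|\tau|}$. The propagator at $T>0$ is the alternating sum of the time translates of this one. Thus $C_t$ is bounded and is integrable with weight $e^{4\eta|\tau|}$, uniformly in $t$ and $T$.

A covariance is said to have determinant bound $b$ if

$$\big|\det[\langle\mathbf p_i,\mathbf q_l\rangle\, C(X_i,Y_l)]_{i,l\le m}\big|\le b^{2m}$$

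for all $m$, all points, and all vectors of norm at most one. We use two published results [4,11]:

- The propagator of any self-adjoint hopping matrix has determinant bound $2$, at every temperature.
- A truncated expectation of $m$ monomials is a sum over spanning trees. Each term is a product of $m-1$ covariances times an average of determinants of the above form.

A Gram kernel $\langle v_X,w_Y\rangle$ with bounded vectors has a determinant bound, by Gram's inequality. Determinant bounds add under sums of covariances, by the Laplace expansion. They also persist under pointwise multiplication by such a Gram kernel, by taking tensor products of the vectors.

Our equal-time convention changes $C$ only by a Gram kernel. Now split $C_t$ into its same-site and different-site parts. The first is $C$ multiplied by $\delta_{j+s,j'+s'}t^{|j-j'|}$. This matrix has operator norm at most $1+t_*$, so it is a Gram kernel. By (8), the second part has a frequency transform whose operator norm on $\ell^2$ is $\lesssim(1+\omega^2)^{-1}$. This is integrable, so the second part is a Gram kernel with vectors in $L^2(d\omega;\ell^2)$. Hence $C_t$ has a determinant bound uniform in $t$ and $T$.

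Let $W_2,W_4$ be the connected kernels with the free external propagators removed. Let $\|\cdot\|$ be the norm obtained by also summing $|\cdot|_\eta$ over all positions but one. At order $m$ there are at most $m!\,\mathrm{const}^m$ trees and choices of legs, and the expansion carries a factor $1/m!$. The time weight is bounded by the product of the weights of the tree lines. The order-$m$ terms of $W_2,W_4$ therefore have norm at most $(\mathrm{const}\,|\Delta|)^m$.

The same estimate at $t=1$ holds on the finite chains. Their hopping matrices also have no spectrum in $(-\delta,\delta)$, so their propagators decay uniformly by the Combes–Thomas estimate. Term-by-term convergence then identifies our series with the correlations of (1), also in the limit $T\to0$.

We recover the irreducible kernels from

$$S_t=C_t+C_tW_2C_t,\qquad \Sigma_t=(1+W_2C_t)^{-1}W_2,\qquad K_t=\Gamma_t-\Gamma_t\Pi_t\Gamma_t+\cdots,$$

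where $\Gamma_t$ is $W_4$ with the inverse of $1+W_2C_t$ applied to each leg. Integrating along one line and bounding the other pointwise gives

$$\|F\,\Pi_tF'\|\le\|F\|\,\|F'\|\,\|S_t\|\sup|S_t|.$$

So all these series converge. The kernels $\Sigma_t,K_t$ are analytic in $t$ and $\Delta$, and have norm $\lesssim|\Delta|$.

Now fix the positions of the external legs. The power of $t$ in a graph is the sum, over all cuts between neighboring positions, of the number of lines crossing the cut. Every vertex has four legs. The number of lines crossing a cut therefore has the parity of the number of external legs on one side. Connectedness and irreducibility give the following lower bounds.

- At least 3 lines cross a cut that separates one external leg from the others.
- At least 2 lines cross a cut that has two external legs on each side.
- In $K$, at least 4 lines cross a cut that separates the unprimed pair from the primed pair.

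Thus $\Sigma_t$ vanishes at $t=0$ to order at least $3|j-j'|$. Likewise $K_t$ vanishes to order at least $2d+|j_1+j_2-j_1'-j_2'|$, with $d$ the diameter of the four positions. By Schwarz's lemma, vanishing to order $\ell$ implies a bound $\lesssim|\Delta|t_*^{-\ell}$ at $t=1$. Since $|j_1+j_2-j_1'-j_2'|\le2d$, and sites differ from positions by at most one, (13) follows.

&nbsp;

We now describe the two-point function of the fermions. Put $\mu=a/2$. Choose $\omega_0>0$ so small that, for $|\omega|\le3\omega_0$, the function $-\log\lambda_0$ has positive second derivative and is less than $a+\mu/2$. Define $\rho$ by $\lambda_0(\omega_0)=e^{-a-4\rho}$, so that $0<\rho<\mu/8$.

By (13), $\hat\Sigma(w,\omega)$ is analytic and $O(\Delta)$ for $e^{-2a}\le|w|\le e^{2a}$ and $|\mathrm{Im}\,\omega|\le\eta$. For $T>0$ we define it at all such $\omega$ by integrating over $|\tau|\le1/2T$. We have $\hat S=i(M-i\hat\Sigma)^{-1}$.

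From here on, we multiply two-point kernels by $e^{a(n-n')}$ and four-point kernels by $e^{a(n_1+n_2-n_1'-n_2')}$. This rescaling leaves (12) unchanged. After decreasing $\eta$, we have for all $n\in\mathbb Z$ and $|\mathrm{Im}\,\omega|\le\eta$

$$\begin{aligned}
|S(n,\omega)|&\lesssim(1+|\omega|)^{-1}\min(e^{\rho|n|},e^{\mu n}),\\
|S(n,\omega)|&\lesssim(1+|\omega|)^{-1}e^{-3\rho|n|}&&(|\mathrm{Re}\,\omega|\ge\omega_0),\\
|S(n,\omega)-\nu(\omega)^nP(\omega)|&\lesssim e^{-\mu n}&&(|\mathrm{Re}\,\omega|\le3\omega_0).
\end{aligned}\tag{14}$$

To see this, use Cauchy's formula in $w$. For the first two bounds, take $|w|=1$ when $n<0$, and $|w|=e^{a-\rho}$ or $e^{a+3\rho}$ respectively when $n\ge0$. In the annuli crossed, $M^{-1}=O(1/(1+|\omega|))$, so the Neumann series in $\hat\Sigma$ converges. For $n\neq0$ the factor $(1+|\omega|)^{-1}$ can be squared, because $\hat S=i/\omega+O(\omega^{-2})$.

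For the third bound take $|w|=e^{a+\mu}$. By Rouché's theorem the contour crosses exactly one simple zero $w=1/\lambda(\omega)$ of $\det(M-i\hat\Sigma)$, with $\lambda=\lambda_0+O(\Delta)$. Then $\nu=e^a\lambda$ satisfies $e^{-\mu}<|\nu|<e^\rho$. The residue has rank one, $P=uv^{\mathsf T}$, and we normalize $u_1=1$. All these quantities are analytic in $\omega$ and $\Delta$.

The vertex is real. It is invariant under $\psi\leftrightarrow\bar\psi$ and under multiplication of the fields by $(-1)^x$. Each self-energy graph has an odd number of lines. Hence $\Sigma$ and $S$ inherit (9) for real $\Delta$. It follows that $\lambda(\omega)$ is even and real for real $\omega$, and that $u_0(0)=0$. The function $E=-\log\nu$ has $E''$ bounded below by a positive constant on $|\omega|\le2\omega_0$. We put

$$f_\omega(X)=e^{-i\omega\tau}\nu(\omega)^nu_s(\omega),\qquad g_\omega(X)=e^{i\omega\tau}\nu(\omega)^{-n}v_s(\omega).$$

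At $\Delta=0$, (8) gives $u_0=\omega/(q\lambda_0-p)$ and $v(0)=(-i/p,0)$.

&nbsp;

We pass to pairs of fermions. The symmetry $\psi\leftrightarrow\bar\psi$ shows that $\Pi$, $K$ and $G$ commute with the exchange of the two points of a pair. Let $\Pi_\pm,G_\pm$ be the symmetric and antisymmetric projections. Then $G_\pm=\Pi_\pm+\Pi_\pm KG_\pm$. Before rescaling, and at equal times,

$$D^c(k:j)=4G_-(k,k+1;j,j+1),\qquad\langle S^z_kS_j^z\rangle=G_+(k,k;j,j). \tag{15}$$

The operators $H,\mathcal T_j,S^z_j$ are real symmetric matrices in the spin basis. The corresponding time-dependent correlations are therefore real and even in $\tau$. They are also continuous in $\tau$.

We describe a pair by the cell and time of $X_1$, together with the relative variable $y=(s_1,s_2,m,\theta)$, where $m=n_2-n_1$ and $\theta=\tau_2-\tau_1$. A hat now denotes the transform $\sum_nz^n\int d\tau\,e^{i\Omega\tau}$ in $n=n_1-n_1'$ and $\tau=\tau_1-\tau_1'$. Let $W(y)=e^{\mu|m|+\eta|\theta|}$. We use the following norms:

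- for functions of $y$, the supremum after division by $W(y)$;
- for $\hat\Pi$ and $\hat G$, the supremum after division by $W(y)W(y')$;
- for $\hat K$, the total variation with weight $W(y)W(y')$.

Alternating products are bounded by the products of these norms. In the annulus $e^{-\mu}\le|z|\le e^\rho$, the spatial weights and $|z|^n$ together cost at most a constant times $e^{0.75ad}$. So by (13), $\hat K$ is analytic and $O(\Delta)$ in this annulus, for $|\mathrm{Im}\,\Omega|\le\eta$.

Put $\omega_{1,2}=\Omega/2\pm\omega$ and $\Lambda(\omega,\Omega)=\nu(\omega_1)\nu(\omega_2)$, and define

$$\phi^\pm_{\omega,\Omega}=\tfrac12\left[f_{\omega_1}(X_1)f_{\omega_2}(X_2)\pm f_{\omega_2}(X_1)f_{\omega_1}(X_2)\right].$$

Define $\phi'^{\pm}$ in the same way with $g$ in place of $f$. Then

$$\hat\Pi_\pm=\hat\Pi_\pm^{\rm reg}+\mathbf 1_{|\Omega|\le2\omega_0}\int_{|\omega|\le\omega_0}\frac{d\omega}{2\pi}\,\frac{\phi^\pm\otimes\phi'^\pm}{1-z\Lambda(\omega,\Omega)}, \tag{16}$$

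where $\hat\Pi^{\rm reg}_\pm$ is analytic in the whole annulus and has norm $\lesssim\log(2+|\Omega|)/(1+|\Omega|)$. At $T=0$ it is also analytic in $\Delta$ and in small $\Omega$.

Indeed, $\hat\Pi_\pm$ is built from products $S(n+l_1,\omega_1)\otimes S(n+l_2,\omega_2)$ with $|l_1|+|l_2|\le|m|+|m'|$. Inside the frequency window of (16), and for $n\ge0$, subtract the product of the two pole terms. Outside the window, one of $|\omega_1|,|\omega_2|$ is at least $\omega_0$, and we subtract nothing. In each case, (14) bounds the remainder by a constant times

$$\frac{e^{\mu(|m|+|m'|)}}{(1+|\omega_1|)(1+|\omega_2|)}\times\begin{cases}e^{-2\rho n}&(n\ge0),\\ e^{2\mu n}&(n<0).\end{cases}$$

This gives the bound on $\hat\Pi^{\rm reg}_\pm$. Summing the subtracted geometric series and symmetrizing in $\omega$ gives the second term of (16).

On $|z|=e^{-\mu}$ all these Laurent series converge absolutely, and so does the Neumann series

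$$\hat G_\pm=(1-\hat\Pi_\pm\hat K)^{-1}\hat\Pi_\pm. \tag{17}$$

We obtain (15) by extracting the coefficient of $z^n$ and integrating over $\Omega$.

The region $|\Omega|>2\omega_0$ contributes only $O(e^{-\rho n})$. For the term $\hat\Pi$ this follows from (14) with the squared frequency factors. For the rest, $\hat\Pi\hat K\hat G$, we move the contour to $|z|=e^\rho$, where its norm is $\lesssim[\log(2+|\Omega|)/(1+|\Omega|)]^2$, which is integrable.

We shall also need the rank-one formula. If $\hat\Pi=\Pi'+\phi\otimes\phi'/Z$ with a scalar $Z$, and $\|\Pi'\|\|\hat K\|<1$, then

$$\hat G=(1-\Pi'\hat K)^{-1}\Pi'+\frac{\Psi\otimes\Psi'}{Z-U}, \tag{18}$$

where $\Psi=(1-\Pi'\hat K)^{-1}\phi$, $\Psi'=\phi'(1-\hat K\Pi')^{-1}$ and $U=\phi'\hat K\Psi$.

&nbsp;

We now take $T=0$. Since $E$ is even and strictly convex, the equation $\Lambda(\omega,\Omega)=\Lambda(0,\Omega)/(1+\varpi^2)$ defines an odd analytic change of variable $\omega\mapsto\varpi$. Put

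$$\zeta=\sqrt{1-z\Lambda(0,\Omega)},\qquad\mathrm{Re}\,\zeta\ge0.$$

The integral in (16) becomes $\int_{-\varpi_0}^{\varpi_0}F_\pm(\varpi)\,d\varpi/(\varpi^2+\zeta^2)$, where

$$F_\pm=\frac{1+\varpi^2}{2\pi}\frac{d\omega}{d\varpi}\,\phi^\pm\otimes\phi'^\pm$$

is even and analytic. Subtract $F_\pm(i\zeta)$ from the numerator, and use

$$\int_{-\varpi_0}^{\varpi_0}\frac{d\varpi}{\varpi^2+\zeta^2}=\frac\pi\zeta-\frac2\zeta\arctan\frac{\zeta}{\varpi_0}.$$

We find

$$\hat\Pi_\pm=\frac{\pi F_\pm(i\zeta)}{\zeta}+\text{an analytic function of }(\zeta^2,\Omega,\Delta). \tag{19}$$

This holds for $|\zeta|\le\zeta_0$ and $|\Omega|\le\Omega_1$, with small $\zeta_0,\Omega_1$ independent of $\Delta$.

Consider the enlarged annulus $e^{-\mu}\le|z|\le(1+\zeta_0^2/8)/\Lambda(0,\Omega)$, cut along $z\ge1/\Lambda(0,\Omega)$. In its part with $|\zeta|\ge\zeta_0/2$, the denominator $\varpi^2+\zeta^2$ is bounded away from zero, so (17) converges there.

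For $\Omega_1\le|\Omega|\le2\omega_0$, we have $\Lambda\le e^{-2\rho_1}$ with some $\rho_1\in(0,\rho)$ independent of $\Delta$. These frequencies contribute $O(e^{-\rho_1n})$. Since $\nu(0)=1+O(\Delta)$, this is exponentially smaller than the terms found below. Only the neighborhood of $\zeta=\Omega=0$ remains to be examined.

The dimer correlations lie in the antisymmetric sector, where $\phi^-$ and $\phi'^-$ vanish at $\omega=0$. Thus $F_-=O(\varpi^2)$, and $\hat\Pi_-$ is analytic in $\zeta$. Its term linear in $\zeta$ is a multiple of $\phi\otimes\phi'$, where $\phi=\partial_\omega\phi^-|_{\omega=0}$ and $\phi'=\partial_\omega\phi'^-|_{\omega=0}$. Therefore (17) converges up to the threshold and $\hat G_-$ is analytic in $\zeta$. Because $\hat K$ depends only on $\zeta^2$, the coefficient $G_1(\Omega)$ of $\zeta$ in $\hat G_-$ is a multiple of

$$(1-\hat\Pi_-\hat K)^{-1}\phi\;\otimes\;\phi'(1-\hat K\hat\Pi_-)^{-1}\Big|_{\zeta=0}. \tag{20}$$

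Wrapping the Cauchy contour around the cut gives the coefficient of $z^n$, uniformly for $|\Omega|\le\Omega_1$, as

$$\Lambda(0,\Omega)^n\left[-\frac{G_1(\Omega)}{2\sqrt\pi}\,n^{-3/2}+O(n^{-5/2})\right]. \tag{21}$$

The factor $\Lambda(0,\Omega)=e^{-2E(\Omega/2)}$ has a nondegenerate maximum at $\Omega=0$, so Laplace's method supplies a further $n^{-1/2}$. Undoing the rescaling and using the product form (20), we obtain

$$D^c(k:j)=(-1)^rr^{-2}e^{-\kappa r}\left[\alpha_k\alpha'_j+O(1/r)\right],\qquad\kappa=-\log\lambda(0).$$

The factors $\alpha_k,\alpha_j'$ depend only on parity and are analytic in $\Delta$. Their products are real, and by (10) they equal $1/\pi$ at $\Delta=0$. They are therefore positive.

Reflection about a bond center gives $D^c(k:j)=D^c(-j:-k)$, so $\alpha_k\alpha_j'=\alpha_j\alpha_k'$. Hence (2) holds with $A_k=\sqrt{\alpha_k\alpha_k'}$, and $A_0/A_1=\alpha_0/\alpha_1$.

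The first-order self-energy is the exchange term, which replaces $J_j$ by $J_j(1+\Delta t_j)$. So $\kappa=a+\Delta(t_0-t_1)+O(\Delta^2)$, which is (3) by (11). This proves (i). The long-range parts are $t_kt_j+O(\Delta)$, and they remain different for the three choices of pairs.

To compute the amplitude ratio, we temporarily drop the rescaling. Since $u_0(0)=0$, the threshold function at $\Omega=0$ and equal times is exactly

$$\phi(k,k+1)=u_0'(0)\,(-\lambda(0))^k .$$

Thus $\alpha_k$ is proportional to the ratio of $(1-\Pi K)^{-1}\phi$ to $\phi$ at $(k,k+1)$. To first order, $K$ is the bare vertex. It is local in time, with entries

$$\begin{aligned}K(j,j+1;j,j+1)&=K(j+1,j;j+1,j)=\Delta J_j,\\ K(j,j;j+1,j+1)&=K(j+1,j+1;j,j)=-\Delta J_j.\end{aligned}\tag{22}$$

It follows that

$$\alpha_k\propto1+\frac\Delta2\sum_jJ_j\,\chi(k,j)\,(-e^a)^{k-j}+O(\Delta^2), \tag{23}$$

where $\chi(k,j)=\int d\tau\,\langle\mathcal T_k(\tau);\mathcal T_j\rangle_{\Delta=0}$. The sum converges absolutely by (21) at $\Delta=0$. Abel's theorem therefore identifies it with the value at $\zeta=0$.

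For $k\ne j$, Wick's theorem and (8) give, for all parities,

$$\chi(k,j)=4(-1)^{k-j}\int\frac{d\omega}{2\pi}\frac{\omega^2\lambda_0^{|k-j|}}{N^2}.$$

Also $\sum_jJ_j\chi(k,j)=0$, because multiplying all couplings by a common factor leaves the ground state unchanged. Subtracting this identity in (23) removes the term $j=k$. Using $J_r-J_{r+1}=2\delta(-1)^r$, we obtain

$$\frac{\alpha_0}{\alpha_1}=1-\frac{4\delta\Delta}\pi\int\frac{\omega^2}{N^2}\sum_{r\ge1}\lambda_0^r\,[1-(-1)^r\cosh ar]\,d\omega+O(\Delta^2).$$

Summing the geometric series gives (4), and (ii) is proved.

The longitudinal correlation lies in the symmetric sector. There (19) reads $\hat\Pi_+=\Pi'+\phi\otimes\phi'/\zeta$, where now $\phi\otimes\phi'=\pi F_+(0)$ and $\Pi'$ is analytic. We apply (18) with $Z=\zeta$.

At $\Omega=\Delta=0$ we have $d\omega/d\varpi=\sqrt{\delta/2}$ at the origin. The function $f_0$ equals $1$ on odd sites, $g_0$ equals $-i/p$ on even sites, and both vanish elsewhere. The entry of $\phi\otimes\phi'$ relevant to (5) is therefore $-\sqrt{\delta/8}/p^2$. The same entry of $\Psi\otimes\Psi'$ stays close to this negative value.

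At first order only the second line of (22) contributes to $U$. At $\zeta=\Omega=0$ it gives

$$U=\frac{\sqrt{\delta/8}}{p^2}\,\Delta\,(2p+2qe^{2a})+O(\Delta^2)=\frac{\sqrt{8\delta}}{1-\delta^2}\,\Delta+O(\Delta^2). \tag{24}$$

The function $U/\Delta$ is analytic. Its real part is positive throughout our neighborhood if $\zeta_0,\Omega_1$ are small. By Rouché's theorem, $\zeta-U$ has exactly one zero $\zeta_B(\Omega)$ in $|\zeta|\le\zeta_0$. This zero is analytic in $\Omega$, is $O(\Delta)$, and has a real part with the sign of $\Delta$. There are three cases.

For $\Delta<0$, the zero lies outside $\mathrm{Re}\,\zeta\ge0$. The function $\hat G_+$ is analytic near $\zeta=0$, with linear coefficient

$$G_1=-\Psi\otimes\Psi'/U^2+O(1/|\Delta|).$$

Its relevant entry is positive at $\Omega=0$. Formula (21) and Laplace's method give (5) with $\gamma=2$ and $\kappa_z=\kappa$.

For $\Delta=0$, the singularity $1/\zeta$ gives $n^{-1/2}$ instead of $n^{-3/2}$. Hence $\gamma=1$ and $\kappa_z=\kappa$.

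For $\Delta>0$, there is a simple pole at $z_B=(1-\zeta_B^2)/\Lambda(0,\Omega)$. It is the only pole, and the Laurent coefficients are real and even in $\Omega$, so $z_B(\Omega)$ is real and even. The function

$$\log z_B=2E(\Omega/2)+\log(1-\zeta_B^2)$$

has positive second derivative, because the last term and its derivatives are $O(\Delta^2)$. The pole thus contributes a negative constant times $n^{-1/2}z_B(0)^{-n}[1+O(1/n)]$. The cut contributes $O(\Lambda(0,0)^n)$, which is exponentially smaller. Therefore $\gamma=1/2$ and $\kappa_z=\kappa+\frac12\log(1-\zeta_B(0)^2)$. With (24) this is (6), and (iii) is proved.

As a check, the coefficient in (6) gives $\kappa_z/\kappa=1-2\Delta^2+\cdots$ as $\delta\to0$. This agrees with the mass of the lightest sine-Gordon breather in units of twice the soliton mass.

&nbsp;

Finally we treat low temperatures. The integral in (16) is now a sum over fermionic Matsubara frequencies $\omega_1,\omega_2$. Convexity gives a constant $c_1>0$ such that

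$$E(\omega)-E(\omega')\ge c_1(\omega^2-\omega'^2)\qquad(|\omega'|\le|\omega|\le2\omega_0).$$

Put $z_0=\nu(\pi T)^{-2}$ and $R=z_0e^{c_1T^2}$. Then $R<e^\rho$ for small $T$ and $\Delta$.

In the antisymmetric sector the terms with $\omega_1=\omega_2$ vanish. Every other pair except $\{\pi T,-\pi T\}$ has $\omega_1^2+\omega_2^2\ge10\pi^2T^2$. For these pairs and $|z|\le R$,

$$|z\Lambda|\le e^{-c_1(\omega_1^2+\omega_2^2)/2},\qquad \|\phi^-\|\,\|\phi'^-\|\lesssim(\omega_1-\omega_2)^2 .$$

Each summand in (16) is therefore bounded, and so is the Matsubara sum, uniformly in $T$. For $\Omega\ne0$, the series (17) consequently converges up to $|z|=R$. All these $\Omega$ together contribute $O(R^{-n})$.

At $\Omega=0$ the exceptional pair gives

$$\hat\Pi_-=\Pi'+\frac{T^3\,\phi\otimes\phi'}{1-z/z_0},\qquad\phi=\frac{\sqrt2}{T}\phi^-_{\pi T,0},\quad\phi'=\frac{\sqrt2}{T}\phi'^-_{\pi T,0}.$$

The quantities $\Pi',\phi,\phi'$ are uniformly bounded. Moreover, $\phi$ and $\phi'$ differ from their free values by $O(\Delta)$, by Cauchy's estimate in $\omega$. We apply (18) with $Z=(1-z/z_0)/T^3$, noting that $U=O(\Delta)$ for $e^{-\mu}\le|z|\le R$.

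Any zero of $Z-U$ obeys $|z-z_0|\lesssim|\Delta|T^3$. Rouché's theorem on $|z-z_0|=c_1z_0T^2/2$ shows that there is exactly one zero $z_*$. Cauchy's estimate gives $U'(z_*)=O(\Delta/T^2)$. The pole therefore contributes

$$T^3\,[1+O(\Delta T)]\;\Psi\otimes\Psi'\;z_*^{-n},\qquad\Psi=\phi+O(\Delta),\quad\Psi'=\phi'+O(\Delta),$$

and the circle $|z|=R$ contributes $O(R^{-n})$. The sum over $\Omega$ supplies a fourth factor of $T$.

The amplitude is again a product, and it differs from the free value in (10) by a relative error $O(\Delta)$. In particular it is nonzero, so the unique pole $z_*$ is real. The reflection argument used for (2) puts the amplitude in the form $B_kB_j$. Since $R/z_*\ge e^{c_1T^2/2}$, we obtain (7) with

$$\kappa_T=a+\tfrac12\log z_*=-\log\lambda(\pi T)+O(\Delta T^3).$$

This proves (iv).

&nbsp;

To summarize, for every fixed alternation and weak Ising coupling we have shown:

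- (i) The three dimer correlations share one correlation length and the power $r^{-2}$, and their amplitudes factorize.
- (ii) The equality of these amplitudes in the XY chain fails at first order in $\Delta$.
- (iii) The dimer and longitudinal correlation lengths coincide if and only if $\Delta\le0$.
- (iv) At low temperatures the dimer decay is a pure exponential with amplitude of order $T^4$.

The range $\Delta_0$ given by the proof depends on $\delta$. The argument does not reach the Heisenberg point $\Delta=1$, nor the limit $\delta\to0$ at fixed $\Delta$.

&nbsp;
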